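\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The dimension and Bose distance of certain primitive BCH codes by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{C}_{(q,m,\delta)}$ be the narrow-sense primitive BCH code of length $q^m-1$ and designed distance $\delta$. Zheng, Sze and Huang found explicit formulas for its dimension when $m\geq 4$ and $2\leq\delta\leq q^{\lfloor(2m-1)/3\rfloor+1}$. Their proof classifies and enumerates the coset leaders in this range. We give a short, self-contained proof of the same formulas that uses neither coset leaders nor coset sizes. In this range, inclusion--exclusion over cyclic shifts stops at the second term, and that term is, up to a boundary correction, a count of lattice points in rectangles. The argument also yields one dimension formula with fewer than $m$ summands, valid for both parities of $m$, and a single expression for the Bose distance.
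\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{et} $q$ be a prime power, let $m$ be a positive integer, and put $n=q^m-1$. A \textit{cyclic code} of length $n$ over the finite field $\mathbb{F}_q$ is an ideal of $\mathbb{F}_q[x]/(x^n-1)$. It is generated by a unique monic divisor of $x^n-1$, its \textit{generator polynomial}. Fix a primitive element $\alpha$ of $\mathbb{F}_{q^m}$, and write $m_i(x)$ for the minimal polynomial of $\alpha^i$ over $\mathbb{F}_q$. For $2\leq\delta\leq n$, the \textit{narrow-sense primitive BCH code} $\mathcal{C}_{(q,m,\delta)}$ with designed distance $\delta$ has generator polynomial
\[
\mathrm{lcm}(m_1(x),m_2(x),\ldots,m_{\delta-1}(x)).
\]
Several designed distances may define the same code. The largest of them is the \textit{Bose distance} $d_B$, and it is a lower bound for the minimum distance.

These codes go back to Hocquenghem \cite{H1959}, Bose and Ray-Chaudhuri \cite{BR1960}, and Gorenstein and Zierler \cite{GZ1961}. The study of their dimension began soon afterwards. Mann \cite{M1962} treated $\delta=q^t$, and Berlekamp \cite{B1967} attached to the digits of an arbitrary $\delta$ a linear recurrence from which the dimension can be computed. Explicit formulas were later obtained on growing intervals of designed distances by Yue and Hu \cite{YH1996}, by Liu, Ding and Li \cite{LDL2017}, and by Zheng, Sze and Huang \cite{ZSH1}. Table~\ref{table} lists the results closest to ours.

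\begin{table}[h]
\centering
\caption{Earlier results on the dimension of $\mathcal{C}_{(q,m,\delta)}$}\label{table}
\begin{tabular}{|c|c|c|}
\hline
$\delta$ & Year & Reference\\ \hline
$\delta=q^t$ & 1962 & \cite{M1962}\\ \hline
arbitrary, by a recurrence depending on $\delta$ & 1967 & \cite{B1967}\\ \hline
$\delta\leq q^{(m+1)/2}+1$ for odd $m$, $\delta\leq 2q^{m/2}+1$ for even $m$ & 1996 & \cite{YH1996}\\ \hline
$\delta\leq q^{\lfloor(m+1)/2\rfloor+1}$, $m\geq4$ & 2017 & \cite{LDL2017}\\ \hline
$\delta\leq q^{\lfloor(2m-1)/3\rfloor+1}$, $m\geq4$ & 2025 & \cite{ZSH1}\\ \hline
$\delta=(b+1)q^t$ with $1\leq b\leq q-1$ & 2026 & \cite{ZZWY}\\ \hline
\end{tabular}
\end{table}

The proof of the dimension formulas in \cite[Theorem 3]{ZSH1} first determines the sizes of the cyclotomic cosets. It then sorts the integers that are not coset leaders into classes, with different definitions for odd and even $m$. Each class is counted by summation identities, and the totals are added over all digit lengths. The counting takes three lemmas, four assertions and six appendices. The extension to length $(q^m-1)/\lambda$ in \cite{ZSH2} builds on the same classification.

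In this paper, we reprove \cite[Theorem 3]{ZSH1} on its whole range by counting the zeros of the code directly. Every zero has a cyclic shift that is less than $\delta$ and not divisible by $q$. The bound on $\delta$ guarantees that there are at most two such shifts, so it suffices to count the pairs. A pair is obtained by cutting a string of digits in two and exchanging the pieces. Apart from a boundary case, the two pieces are bounded independently of each other, so they are counted by a product. This replaces the classification and the summation identities, and parity enters only when the answer is written in the notation of \cite{ZSH1}.

Two ingredients have precedents. Viewing the zeros as cyclic words with a long run of the digit $0$ is classical \cite{M1962,B1967}, and X. Zheng, D. Zheng, Wang and Yuan \cite{ZZWY} apply inclusion--exclusion to such runs for $\delta=(b+1)q^t$. The splitting $a=uq^j+v$ used below is the arithmetic form of the digit patterns in \cite{ZSH1}, and it appears explicitly in \cite{ZSH2}. Our contribution is the pair count for every $\delta$ in the range and its evaluation by symmetry. No result of these papers is used in the proofs.

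Section II fixes the notation. Section III expresses the number of zeros through the pair count. Section IV proves the dimension formulas and gives a shorter equivalent one. Section V derives the Bose distance from the same lemmas, and Section VI concludes.

\section{Preliminaries}
From now on $m\geq4$ and $h=\lfloor m/2\rfloor$. As in \cite{ZSH1}, put $N(z)=\lfloor z-1\rfloor-\lfloor(z-1)/q\rfloor$ for real $z\geq1$. Among the positive integers not divisible by $q$, exactly $N(z+1)$ are at most $z$ (for $z\geq0$), and exactly $N(\lceil z\rceil)$ are less than $z$ (for $z>0$). In particular, for an integer $r$,
\begin{equation}\label{eq:power}
N(\lceil q^r\rceil)=\begin{cases}(q-1)q^{r-1},& r\geq1,\\ 0,& r\leq0.\end{cases}
\end{equation}

For an integer $a\in[1,n-1]$, the \textit{$q$-cyclotomic coset} of $a$ is $C_a=\{aq^i \bmod n: i\geq0\}$, and its least element is its \textit{coset leader}. The roots of $m_a(x)$ are the $\alpha^c$ with $c\in C_a$, so
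\begin{equation}\label{eq:dim}
\dim(\mathcal{C}_{(q,m,\delta)})=n-\left|\bigcup_{a=1}^{\delta-1}C_a\right|.
\end{equation}

Let $D$ be an integer with $1\leq D<q^{\lfloor(2m-1)/3\rfloor+1}$. We associate with $D$ the following quantities. First, put
\[
e=\lfloor\log_q D\rfloor\quad\text{and}\quad w=m-e.
\]
The bound on $D$ says exactly that $3e<2m$. Hence
\begin{equation}\label{eq:range}
m<3w\quad\text{and}\quad D<q^{e+1}\leq q^{2w}.
\end{equation}
Also $w\geq2$, so $D<n$. Next, divide $D$ by $q^w$ and write
\[
D=B+R,\qquad q^w\mid B,\qquad 0\leq R<q^w.
\]
The conditions $B>0$, $e\geq w$ and $D\geq q^{m-h}$ are equivalent. When they hold, we have $B\geq q^e$, and we write
\[
B=Tq^p\quad\text{with } q\nmid T,\qquad\text{so that } w\leq p\leq e.
\]

\section{The size of a union of $q$-cyclotomic cosets}
Fix $D$ as in Section II. By a \textit{triple} we mean a triple $(j,u,v)$ of positive integers with $j\leq m-1$, $q\nmid u$ and $q\nmid v$. For a triple we always write
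\[
x=uq^j\quad\text{and}\quad y=vq^{m-j}.
\]
The involution $(j,u,v)\mapsto(m-j,v,u)$, which we call the \textit{exchange}, swaps $x$ and $y$. Comparing powers of $q$ shows that $x=y$ if and only if $2j=m$ and $u=v$. Define
\[
\mathcal{P}=\{\text{triples }(j,u,v): x+v\leq D\text{ and }y+u\leq D\}.
\]
This set is invariant under the exchange.

\begin{theorem}\label{th:pairs}
For $1\leq D<q^{\lfloor(2m-1)/3\rfloor+1}$, we have
\[
\left|\bigcup_{a=1}^{D}C_a\right|=mN(D+1)-\frac m2|\mathcal{P}|.
\]
\end{theorem}

The proof rests on two lemmas. Let $\mathcal{N}$ be the set of integers in $[1,D]$ not divisible by $q$, so that $|\mathcal{N}|=N(D+1)$.

\begin{lemma}\label{le:cut}
Fix an integer $j\in[1,m-1]$. The map $(j,u,v)\mapsto a=x+v$ is a bijection from the triples of $\mathcal{P}$ with first entry $j$ onto
\[
\{a\in\mathcal{N}: aq^{m-j}\bmod n\in\mathcal{N}\},
\]
and $aq^{m-j}\bmod n=y+u$.
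\end{lemma}
\begin{proof}
Write $a\in[1,n-1]$ as $a=uq^j+v$ with $0\leq v<q^j$. Multiplication by $q$ modulo $n$ rotates the $m$ digits of $a$ in base $q$, so $aq^{m-j}\bmod n=vq^{m-j}+u$. The integers $uq^j+v$ and $vq^{m-j}+u$ are congruent modulo $q$ to $v$ and $u$, respectively. Thus both lie in $\mathcal{N}$ exactly when $(j,u,v)\in\mathcal{P}$. Every triple of $\mathcal{P}$ arises in this way, because $vq^{m-j}\leq D<q^m$ forces $v<q^j$.
\end{proof}

\begin{lemma}\label{le:size}
Suppose that a triple satisfies $x,y\leq D$. Then
\begin{itemize}
\item[(a)] $w\leq j\leq e$, both $x$ and $y$ are multiples of $q^w$, and $u,v<q^w$;
\item[(b)] $x+v\leq D$ if and only if either $x<B$, or $x=B$ and $v\leq R$;
\item[(c)] $(x+v)-(y+u)$ has the same sign as $x-y$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $q^j,q^{m-j}\leq D$, both $j$ and $m-j$ are at most $e$, and hence both are at least $w$. Then $uq^w,vq^w\leq D<q^{2w}$ by \eqref{eq:range}, which proves (a). Part (b) follows by comparing the quotients and remainders of $x+v$ and $B+R$ on division by $q^w$. For (c), if $x\neq y$ then $|x-y|\geq q^w>|u-v|$, and if $x=y$ then $u=v$.
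\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:pairs}.}
For an integer $c\in[1,n-1]$, put
\[
I(c)=\{i\in\mathbb{Z}/m\mathbb{Z}: cq^i\bmod n\in\mathcal{N}\}\quad\text{and}\quad r(c)=|I(c)|.
\]
Each integer in $[1,D]$ is an element of $\mathcal{N}$ times a power of $q$. Therefore $c$ lies in $\bigcup_{a=1}^DC_a$ if and only if $r(c)\geq1$.

Suppose that $i$ and $i-j$ both lie in $I(c)$, where $1\leq j\leq m-1$. Lemma~\ref{le:cut}, applied to $a=cq^i\bmod n$, gives a triple of $\mathcal{P}$ with first entry $j$. By Lemma~\ref{le:size}(a) and \eqref{eq:range}, $j\geq w>m/3$. Three points on a cycle of length $m$ cannot be separated by three arcs longer than $m/3$, so $r(c)\leq2$. It follows that
\[
\left|\bigcup_{a=1}^DC_a\right|=\sum_c r(c)-\frac12\sum_c r(c)(r(c)-1).
\]
Multiplication by $q^i$ modulo $n$ permutes the integers in $[1,n-1]$. So, for each $i$, exactly $|\mathcal{N}|$ integers $c$ satisfy $i\in I(c)$. By Lemma~\ref{le:cut}, exactly $|\mathcal{P}|$ pairs $(c,j)$ with $1\leq j\leq m-1$ satisfy $i,i-j\in I(c)$. Summing over $i$ shows that the two sums above equal $m|\mathcal{N}|$ and $m|\mathcal{P}|$. \qed

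\section{The dimension of $\mathcal{C}_{(q,m,\delta)}$ for $2\leq\delta\leq q^{\lfloor(2m-1)/3\rfloor+1}$}
In this section we take $D=\delta-1$ and put $k=e-h$. For $\delta>q^{m-h}$, define
\[
\mu=\min\{R,\lfloor B/q^{m-p}\rfloor\}\quad\text{and}\quad
\mathcal{T}_i=\{t\in\mathbb{Z}: q^{k-i}\leq t<B/q^{h+i},\ q\nmid t\}.
\]
For odd $m$, let $f(\delta)=0$ if $\delta\leq q^{h+1}$, and otherwise let
\[
f(\delta)=(k-1)(q-1)^2q^{2k-3}+N(\mu+1)+\sum_{i=-k+1}^{k}\sum_{t\in\mathcal{T}_i}N(tq^{2i-1}+1).
\]
For even $m$, let $\widetilde f(\delta)=g(\delta)=0$ if $\delta\leq q^h$. Otherwise write $D=D_1q^h+D_0$ with $0\leq D_0<q^h$, and let
\[
\widetilde f(\delta)=\begin{cases}
\frac12(D_1-1)D_1+N(\mu+1),& k=0,\\[3pt]
(k-\frac12)(q-1)^2q^{2k-2}+\frac12(q-1)q^{k-1}+N(\mu+1)+\sum\limits_{i=-k}^{k}\sum\limits_{t\in\mathcal{T}_i}N(tq^{2i}+1),& k\geq1,
\end{cases}
\]
\[
g(\delta)=N(D_1)+\tau,\qquad
\tau=\begin{cases}1,&\text{if } q\nmid D_1\text{ and }D_1\leq D_0,\\ 0,&\text{otherwise.}\end{cases}
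\]

\begin{Remark}
These are the functions $f$, $\widetilde f$ and $g$ of \cite{ZSH1}, which are written there in terms of the expansion $\delta-1=\sum_\ell\delta_\ell q^\ell$. In that notation, $k=k_\delta$, $p=h+s_\delta$, and
\[
B=\sum_{\ell=p}^{e}\delta_\ell q^\ell,\qquad R=\sum_{\ell=0}^{w-1}\delta_\ell q^\ell,\qquad
\left\lfloor \frac{B}{q^{m-p}}\right\rfloor=\sum_{\ell=m-p}^{e}\delta_\ell q^{\ell-(m-p)},
\]
where the last equality holds because $m-p\geq w$. Hence $\mathcal{T}_i=\mathcal{T}_i(\delta)$ and $\tau=\tau(\delta)$, while $\mu$ is $\mu(\delta)$ for odd $m$ and $\widetilde\mu(\delta)$ for even $m$. If $k=0$, then $D_1=\delta_h$ and $N(D_1)=\delta_h-1$.
\end{Remark}

\begin{theorem}[Zheng, Sze and Huang {\cite[Theorem 3]{ZSH1}}]\label{th:dim}
Suppose that $m\geq4$ and $2\leq\delta\leq q^{\lfloor(2m-1)/3\rfloor+1}$. Then
\[
\dim(\mathcal{C}_{(q,m,\delta)})=\begin{cases}
n-m[N(\delta)-f(\delta)],& m\text{ odd},\\
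n-m[N(\delta)-\widetilde f(\delta)]-\frac m2 g(\delta),& m\text{ even}.
\end{cases}
\]
\end{theorem}

One more count is needed. Let $\varepsilon=1$ if $m$ is even and $\varepsilon=0$ if $m$ is odd. For $X>0$, let $\Phi(X)$ be the number of triples with $y\leq x<X$.

\begin{lemma}\label{le:rect}
For every $X>0$,
\[
2\Phi(X)=\sum_{j=1}^{m-1}N(\lceil X/q^j\rceil)\,N(\lceil X/q^{m-j}\rceil)+\varepsilon N(\lceil X/q^h\rceil).
\]
\end{lemma}
\begin{proof}
The sum counts the triples with $x,y<X$, because for fixed $j$ these are independent conditions on $u$ and $v$. The last term counts those among them with $x=y$. Together they count the triples with $y\leq x<X$ and the triples with $x\leq y<X$. The exchange matches these two sets.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:dim}.}
Let $F$ and $G$ be the numbers of triples in $\mathcal{P}$ with $y\leq x$ and with $y=x$, respectively. The exchange gives $|\mathcal{P}|=2F-G$. By \eqref{eq:dim} and Theorem~\ref{th:pairs},
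\begin{equation}\label{eq:FG}
\dim(\mathcal{C}_{(q,m,\delta)})=n-m[N(\delta)-F]-\frac m2G.
\end{equation}
If $\delta\leq q^{m-h}$, then $e<w$. In this case $\mathcal{P}$ is empty by Lemma~\ref{le:size}(a), and the theorem holds. Assume now that $\delta>q^{m-h}$.

For odd $m$ we have $G=0$. For even $m$, $G$ counts the positive integers $u$ with $q\nmid u$ and $uq^h+u\leq D_1q^h+D_0$. Since $D_1<q^h$, this inequality means that $u<D_1$ or $u=D_1\leq D_0$. Thus $G=g(\delta)$.

By Lemma~\ref{le:size}(b) and (c), a triple with $y\leq x$ belongs to $\mathcal{P}$ if and only if
\begin{equation}\label{eq:member}
x<B,\qquad\text{or}\qquad x=B\text{ and }v\leq R.
\end{equation}
We compute $F$ by splitting according to the size of $x$.

\textbf{Case 1.} Suppose that $x=B$. Then $j=p$ and $u=T$. The conditions $v\leq R$ and $y\leq x$ together say that $v\leq\mu$. This case contributes $N(\mu+1)$.

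\textbf{Case 2.} Suppose that $q^e\leq x<B$. Write $j=h+i$. The bounds $w\leq j\leq e$ become $m-2h-k\leq i\leq k$, the bounds on $x$ become $u\in\mathcal{T}_i$, and $y\leq x$ becomes $v\leq uq^{2j-m}$. As $2j-m=2i-1+\varepsilon$, this case contributes
\[
\sum_{i=m-2h-k}^{k}\ \sum_{u\in\mathcal{T}_i}N(uq^{2i-1+\varepsilon}+1).
\]
For $k\geq1$, this is the double sum in $f(\delta)$ or $\widetilde f(\delta)$. For $k=0$, which occurs only for even $m$, it is $1+2+\cdots+(D_1-1)=\frac12(D_1-1)D_1$.

\textbf{Case 3.} Suppose that $x<q^e$. This case contributes $\Phi(q^e)$. By \eqref{eq:power}, the $j$-th term of the sum in Lemma~\ref{le:rect} equals $(q-1)^2q^{e-w-2}$ if $w<j<e$, and it vanishes otherwise. Note that $e-w=2k-1+\varepsilon$. Hence $\Phi(q^e)=0$ for $k=0$, and for $k\geq1$,
\[
\Phi(q^e)=\left(k-1+\frac\varepsilon2\right)(q-1)^2q^{2k-3+\varepsilon}+\frac\varepsilon2(q-1)q^{k-1}.
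\]

Adding the three contributions gives $F=f(\delta)$ for odd $m$ and $F=\widetilde f(\delta)$ for even $m$. The theorem now follows from \eqref{eq:FG}. \qed

\medskip
The cut at $q^e$ serves only to reproduce the shape of the formulas in \cite{ZSH1}. Without it, the sums over the sets $\mathcal{T}_i$ disappear.

\begin{Corollary}\label{co:closed}
Suppose that $m\geq4$ and $q^{m-h}<\delta\leq q^{\lfloor(2m-1)/3\rfloor+1}$. Put $N_j=N(\lceil B/q^j\rceil)$. Let $\theta=1$ if $2p=m$ and $T\leq R$, and let $\theta=0$ otherwise. Then
\[
\dim(\mathcal{C}_{(q,m,\delta)})=n-m[N(\delta)-N(\mu+1)]+\frac m2\left(\sum_{j=w}^{e}N_jN_{m-j}-\theta\right).
\]
\end{Corollary}
\begin{proof}
By \eqref{eq:member} and Case 1, we have $F=\Phi(B)+N(\mu+1)$ and $G=\varepsilon N_h+\theta$. Substitute these into \eqref{eq:FG} and apply Lemma~\ref{le:rect} with $X=B$, noting that $N_j=0$ for $j>e$.
\end{proof}

\begin{example}
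Take $(q,m,\delta)=(2,8,53)$. Then $e=5$, $w=3$, $B=3\cdot2^4$ and $R=4$. So $\mu=3$, $\theta=1$ and $(N_3,N_4,N_5)=(3,1,1)$, and the dimension is $255-8(26-2)+4(7-1)=87$.

Take $(q,m,\delta)=(3,5,43)$. Then $e=3$, $w=2$, $B=4\cdot3^2$ and $R=6$. So $\mu=1$, $\theta=0$ and $(N_2,N_3)=(2,1)$, and the dimension is $242-5(28-1)+10=117$. Both values agree with the tables of \cite{ZSH1}.
\end{example}

\section{The Bose distance of $\mathcal{C}_{(q,m,\delta)}$ for $2\leq\delta<q^{\lfloor(2m-1)/3\rfloor+1}$}
Replacing $\delta$ by $\delta+1$ enlarges the union in \eqref{eq:dim} exactly when $\delta$ is a coset leader. So $d_B$ is the least coset leader that is at least $\delta$, whenever there is one. As in \cite{ZSH1}, we leave out the single value $\delta=q^{\lfloor(2m-1)/3\rfloor+1}$, which is treated in \cite[Theorem 13]{DDZ2015}.

\begin{theorem}\label{th:bose}
Suppose that $m\geq4$ and $2\leq\delta<q^{\lfloor(2m-1)/3\rfloor+1}$, and let $B$, $R$ and $p$ be associated with $D=\delta$.
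\begin{itemize}
\item If $\delta<q^{m-h}$, then $d_B$ is the least integer that is at least $\delta$ and not divisible by $q$.
\item If $\delta\geq q^{m-h}$, then $d_B$ is the least integer that is at least $B+\max\{R,B/q^{m-p}\}$ and not divisible by $q$.
\end{itemize}
\end{theorem}
\begin{proof}
No multiple $a$ of $q$ is a coset leader, since $a/q\in C_a$. We first show, for any $D$ as in Section II with $q\nmid D$, that
\begin{equation}\label{eq:leader}
D\text{ is not a coset leader}\iff B>0\text{ and }Rq^{m-p}<B.
\end{equation}
The left side says that $C_D$ contains an element of $\mathcal{N}$ smaller than $D$. By Lemma~\ref{le:cut}, this means that some triple satisfies $y+u<x+v=D$. For such a triple, Lemma~\ref{le:size}(a) and (c) give $x=B$, $v=R$ and $y<x$. So the triple is $(p,T,R)$, and the right side holds. Conversely, assume the right side. Then $(p,T,R)$ is a triple, because $R\equiv D\pmod q$. It has $y<x\leq D$, so $y+u<x+v=D$ by Lemma~\ref{le:size}(c). This proves \eqref{eq:leader}.

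Every positive integer below $q^{m-h}$ has $B=0$, and $q\nmid q^{m-h}-1$. The first statement follows.

Now let $\delta=B+R\geq q^{m-h}$. The integers $B+v$ with $0\leq v<q^w$ all have the same $e$, $w$, $B$ and $p$ as $\delta$. By \eqref{eq:leader}, the coset leaders among them are those with $q\nmid v$ and $v\geq B/q^{m-p}$. The last of these integers is a coset leader, since \eqref{eq:range} and $m-p\geq w$ give $B\leq(q^w-1)q^w\leq(q^w-1)q^{m-p}$. The second statement follows.
\end{proof}

\begin{Remark}
Theorem~\ref{th:bose} contains \cite[Theorems 5--7]{ZSH1}. Its first statement is Theorem 5 there. For the other two, the parameters used there are $r_\delta=p-h$ and $\hat\delta=B+\lfloor B/q^{m-p}\rfloor$. If $2p\neq m$, then $B/q^{m-p}=Tq^{2p-m}$ is either a multiple of $q$ or not an integer. So $d_B$ is the least integer not divisible by $q$ that is at least $\max\{\delta,\hat\delta+1\}$. If $2p=m$, the same holds with $\max\{\delta,\hat\delta\}$. Listing the possibilities gives the cases in those theorems.
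\end{Remark}

\section{Conclusion}
We have given a direct proof of the known formulas for the dimension and Bose distance of $\mathcal{C}_{(q,m,\delta)}$ on the ranges treated in \cite{ZSH1}. The main points are the following.
\begin{itemize}
\item The bound $\delta\leq q^{\lfloor(2m-1)/3\rfloor+1}$ is the condition $m<3w$. Under it, inclusion--exclusion over cyclic shifts has only two terms (Theorem~\ref{th:pairs}).
\item One count of triples gives the dimension formulas of \cite{ZSH1} for both parities of $m$ (Theorem~\ref{th:dim}), as well as a formula with fewer than $m$ summands (Corollary~\ref{co:closed}).
\item The same description of pairs of shifts gives the Bose distance (Theorem~\ref{th:bose}).
\end{itemize}

\end{document}
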